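\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{times}
\usepackage{hyperref}

\title{Planarity and binding numbers of contact structures with support norm one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm*}{Theorem}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\zz}{\mathbf{0}}

\begin{document}

\begin{abstract}
We decide which genus one open books with connected binding support planar contact structures, settling the case left open by Baldwin in~\cite{B2}, and compute the binding numbers in that case. It follows that $2\sg+\bn-2-\sn$ takes every positive integer value, even on Stein fillable contact structures with support norm one, which answers Question~8 of Baldwin and Etnyre in~\cite{BE}.
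\end{abstract}
\maketitle

An open book on a closed oriented 3--manifold $Y$ consists of an oriented link, the binding, and a fibration of its complement over the circle by Seifert surfaces, the pages. It is recorded by a pair $(F,\phi)$, where $F$ is a page and $\phi$ is the monodromy. It supports a contact structure $\xi$ if some Reeb field of $\xi$ is positively tangent to the binding and positively transverse to the pages. Every contact structure has a supporting open book, and positive stabilization does not change the supported contact structure \cite{G}. So pages can always be made larger, and the difficulty is to know how small they can be.

Etnyre and Ozbagci \cite{EO} measure this by the \emph{support norm}, the \emph{support genus} and the \emph{binding number},
\[ \sn(\xi)=\min\{-\chi(F)\}, \qquad \sg(\xi)=\min\{g(F)\}, \]
\[ \bn(\xi)=\min\{|\partial F| : g(F)=\sg(\xi)\}, \]
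where $F$ runs over the pages of the open books supporting $\xi$. One calls $\xi$ planar if $\sg(\xi)=0$. Overtwisted contact structures are planar \cite{E}, while for tight ones there are obstructions \cite{E,OSS,GGP}. The simplest page for which planarity is in question is the one-holed torus. For this page Baldwin \cite[Proposition 5.2]{B2} found the support genus for all pseudo-Anosov monodromies outside one infinite family, those with fractional Dehn twist coefficient $\frac12$. Exact binding numbers of tight contact structures are scarce. For recent computations on the lens spaces $L(n,1)$, see Farkas \cite{F}.

The three invariants always satisfy
\begin{equation}\label{gap} 2\sg(\xi)+\bn(\xi)-2-\sn(\xi)\geq 0 . \end{equation}
Baldwin and Etnyre \cite{BE} found overtwisted examples where the left side is positive, and asked in their Question~8 whether it takes every positive integer value. Etg\"u and Lekili \cite{EL} gave tight examples, by discovering that a sequence of reducible monodromies of the one-holed torus, with more and more negative twists, support planar contact structures. In both papers the left side of \eqref{gap} is only shown to be at least one.

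Here we show that the phenomenon found in \cite{EL} occurs throughout the family left open by Baldwin: each negative twist can be traded for a boundary component of a planar page. We also show that no planar page with fewer boundary components exists, by means of a cobordism from the examples of \cite{EL}. This solves both problems.

Let $T$ be the one-holed torus, let $a,b\subset T$ be simple closed curves meeting once, and write $\tau$ for a right-handed Dehn twist. The mapping class $h=(\tau_a\tau_b)^3$ is central, and the braid relation gives
\begin{equation}\label{hb} h\tau_b^{-1}=\tau_a^2\tau_b\tau_a^2 . \end{equation}
By Murasugi's classification of 3--braids \cite{M}, as stated in \cite{B1} and regrouped using \eqref{hb}, every mapping class of $T$ is conjugate to one of the following, with $q\in\Z$:
\[
\begin{array}{rll}
\text{(I)} & h^q\,\tau_a^{n_1}\tau_b^{-1}\tau_a^{n_2}\tau_b^{-1}\cdots\tau_a^{n_k}\tau_b^{-1}, & k\geq1,\ n_j\geq0,\\[2pt]
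\text{(II)} & h^q\,\tau_a^m, & m\geq0,\\[2pt]
\text{(III)} & h^q\,\tau_a^m\tau_b, & m=1,2,3.
\end{array}
\]
For $\nn=(n_1,\dots,n_k)$, let $\phi_\nn$ be the class of type (I) with $q=1$, and let $(Y_\nn,\xi_\nn)$ be the contact manifold supported by $(T,\phi_\nn)$. The tuples $\nn\neq\zz$ give Baldwin's remaining family. The tuple $\zz$ of length $k=m+4$ gives the $m$th example of \cite{EL}, whose binding number is placed there between $4$ and $m+5$.

\begin{thm*}
An open book with page $T$ supports a planar contact structure if and only if its monodromy is of type {\rm (I)} with $q\leq1$, or of type {\rm (II)} or {\rm (III)} with $q\leq0$. For every $\nn=(n_1,\dots,n_k)$,
\[ \sg(\xi_\nn)=0 \ , \quad \bn(\xi_\nn)=k+1 \ , \quad\text{and}\quad \sn(\xi_\nn)=1 \ \text{ if } k\geq2 . \]
Moreover, for all integers $s\geq1$ and $t\geq0$ there is a planar Stein fillable contact structure $\xi$ with
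\[ \sn(\xi)=s \quad\text{and}\quad 2\sg(\xi)+\bn(\xi)-2-\sn(\xi)=t . \]
\end{thm*}

Thus \eqref{gap} is the only relation between the binding number and the support norm of a planar contact structure of positive support norm. The theorem also shows that $\xi_\nn$ is weakly fillable if and only if $\phi_\nn$ is a product of right-handed twists. Indeed, a weakly fillable planar contact structure is Stein fillable \cite{NW}, the manifold $Y_\nn$ is an L-space \cite[Theorem 4.1]{B1}, and a Stein fillable open book with page $T$ on an L-space has such a monodromy by a theorem of Lisca \cite{L}.

\emph{Proof.} We first construct a planar open book for $\xi_\nn$ with $k+1$ binding components. By \eqref{hb},
\begin{equation}\label{word}
\phi_\nn=\tau_a^{n_1}\tau_b^{-1}\tau_a^{n_2}\cdots\tau_b^{-1}\tau_a^{n_k+2}\,\tau_b\,\tau_a^2 ,
\end{equation}
a word with $k-1$ negative twists. For $k=1$ this destabilizes to an annulus with $n_1+4$ positive twists, so let $k\geq2$.

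Let $S$ be the torus $\mathbb{R}^2/(k\Z)^2$, with its standard orientation, with small holes centred at the points $(j,j)$, $1\leq j\leq k$. Let $a_j$ be the circle $y=j-\frac12$, let $b_j$ be the circle $x=j-\frac12$, and let $\delta_j$ be a small circle around the $j$th hole. For $1\leq j\leq k-1$, let $\gamma_j$ be the boundary of the square $[\frac12,j+\frac12]^2$ pushed slightly inwards, so that it surrounds the first $j$ holes. We take these curves to be nested. Note that $\gamma_1$ is isotopic to $\delta_1$, and put $\gamma=\gamma_{k-1}$. Finally, let $\sigma_j$ be the diagonal segment from the $j$th hole to the next one; see Figure~\ref{fig}. Cutting $S$ along $\sigma_j,\dots,\sigma_{k-1}$ leaves a torus $S_j$ with $j$ holes, and we set $S_k=S$. We identify $(S_1,a_1,b_1)$ with $(T,a,b)$.

\begin{figure}[!h]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[dotted] (0.3,0.3) rectangle (4.3,4.3);
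\foreach \x in {1,...,4}{
  \draw (0.3,\x-0.5)--(4.3,\x-0.5) node[right]{$a_{\x}$};
  \draw (\x-0.5,4.3)--(\x-0.5,0.3) node[below]{$b_{\x}$};}
\draw[gray,very thick] (1,1)--(4,4);
\foreach \x in {1,...,4}{\draw[very thick,fill=white] (\x,\x) circle (0.12);}
\draw[dashed,rounded corners] (0.66,0.66) rectangle (3.34,3.34);
\node at (0.95,3.08) {$\gamma$};
\begin{scope}[xshift=5.8cm,yshift=0.3cm]
\draw[dotted] (0,0)--(0,4) (4,0)--(4,4);
\draw[very thick] (0,0)--(4,0) (0,4)--(4,4);
\foreach \x in {1,...,4}{\draw (0,\x-0.5)--(4,\x-0.5) node[right]{$a_{\x}$};}
\foreach \x in {1,2,3}{
  \draw[very thick] (\x,\x) circle (0.12);
  \draw (\x,\x) circle (0.23);}
\node at (1.48,1) {$\delta_1$};
\node at (2.48,2) {$\delta_2$};
\node at (2.52,3) {$\delta_3$};
\draw[dashed,rounded corners] (0.66,0.66) rectangle (3.34,3.34);
\node at (0.95,3.08) {$\gamma$};
\end{scope}
\end{tikzpicture}
\caption{The case $k=4$, with opposite dotted sides identified. On the left: the surface $S$, with the arcs $\sigma_j$ in gray. On the right: the planar page $P$.}
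\label{fig}
\end{figure}

Put $\rho_0=\mathrm{id}$ and
\[ \rho_j=\tau_{b_1}^{-1}\tau_{b_{j+1}}\tau_{\gamma_j}^{-1}\tau_{\delta_1}\cdots\tau_{\delta_j}, \qquad 1\leq j\leq k-1 . \]
Then $\rho_j(a_1)=a_{j+1}$. To see this, note that only the first two twists move $a_1$. In $\mathbb{R}^2$, the image of $a_1$ runs at height $k+\frac12$ over the strip $\frac12<x<j+\frac12$, and at height $\frac12$ over the strip $j+\frac12<x<k+\frac12$. Modulo $k$, the holes in the first strip have heights $1,\dots,j$ and those in the second have heights $j+1,\dots,k$. So both parts can be moved to height $j+\frac12$ without crossing a hole.

For $2\leq j\leq k-1$, the curves $b_1,b_{j+1},\gamma_{j-1},\delta_j$ bound a four-holed sphere in which $b_j$ and $\gamma_j$ meet twice. The lantern relation provides a third curve $c_j$ in this sphere, meeting each of them twice, such that
\[ \tau_{b_1}\tau_{b_{j+1}}\tau_{\gamma_{j-1}}\tau_{\delta_j}=\tau_{b_j}\tau_{c_j}\tau_{\gamma_j}. \]
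Therefore
\begin{equation}\label{push}
\rho_{j-1}^{-1}\rho_j=\tau_{b_j}^{-1}\,\tau_{b_{j+1}}\tau_{\gamma_{j-1}}\tau_{\delta_j}\,\tau_{\gamma_j}^{-1}=\tau_{b_1}^{-1}\tau_{c_j}.
\end{equation}
The outer terms of \eqref{push} also agree for $j=1$ if we set $c_1=b_2$. (The product of these identities is the generalized lantern relation of \cite{PV}.)

The curve $c_j$ misses $\sigma_i$ for $i>j$, and it can be taken to cross $\sigma_j$ exactly once. This is clear for $j=1$. For $j\geq2$, the curve meets the pair of pants bounded by $b_j$, $\delta_j$ and $b_{j+1}$ in a single arc separating the last two, and $\sigma_j$ joins these two inside the pair of pants. Hence $c_j$ lies in $S_{j+1}$ and runs once over the 1--handle by which $S_{j+1}$ is obtained from $S_j$. So inserting $\tau_{c_j}$ anywhere in a word of twists on $S_j$ is a positive stabilization.

For $j=1,\dots,k-1$ in turn, insert $\tau_{c_j}$ after the $j$th negative twist of \eqref{word}. Using \eqref{push} and $\rho_j\tau_{a_1}\rho_j^{-1}=\tau_{a_{j+1}}$, the new monodromy is
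\begin{align*}
&\tau_{a_1}^{n_1}(\rho_0^{-1}\rho_1)\tau_{a_1}^{n_2}\cdots(\rho_{k-2}^{-1}\rho_{k-1})\tau_{a_1}^{n_k+2}\,\tau_{b_1}\tau_{a_1}^2\\
&\qquad=\tau_{a_1}^{n_1}\tau_{a_2}^{n_2}\cdots\tau_{a_k}^{n_k+2}\,\rho_{k-1}\,\tau_{b_1}\tau_{a_1}^2\\
&\qquad=\tau_{a_1}^{n_1}\tau_{a_2}^{n_2}\cdots\tau_{a_k}^{n_k+2}\,\tau_{b_k}\tau_\gamma^{-1}\tau_{\delta_1}\cdots\tau_{\delta_{k-1}}\tau_{a_1}^2 .
\end{align*}
The arc $y=0$, which joins the $k$th hole to itself, crosses $b_k$ once and misses every other curve in the last word. We destabilize along it. The new page $P$ is the annulus $0\leq y\leq k$ with $k-1$ holes. Since $a_1$ and $a_k$ are boundary parallel in $P$, the new monodromy is
\begin{equation}\label{planar}
\psi_\nn=\tau_{a_1}^{n_1}\cdots\tau_{a_k}^{n_k}\,\psi_\zz, \qquad \psi_\zz=\tau_{a_1}^2\tau_{a_k}^2\tau_\gamma^{-1}\tau_{\delta_1}\cdots\tau_{\delta_{k-1}} .
\end{equation}
Thus $\sg(\xi_\nn)=0$ and $\bn(\xi_\nn)\leq k+1$. If $k=1$, then $Y_\nn\neq S^3$, so $\bn(\xi_\nn)=2$. If $k=2$, then $\psi_\nn=\tau_{a_1}^{n_1+2}\tau_{a_2}^{n_2+2}$ on a pair of pants, and $Y_\nn$ is a connected sum of two nontrivial lens spaces. Such a manifold has no open book with disk or annulus pages, so $\bn(\xi_\nn)=3$.

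The remaining lower bounds come from capping off the binding, as in \cite{E,GS,B2}. We write $\langle\ ,\ \rangle$ for the \emph{negative} of an intersection form, and $|x|^2=\langle x,x\rangle$. On an almost complex 4--manifold, $w$ denotes the functional $-c_1$ on $H_2$. We normalize $d_3$ to vanish on the standard $S^3$, and take Floer homology with $\Z/2$ coefficients.

Suppose that $(Y,\xi)$ is supported by $(F,\psi)$, where $F$ is a disk with $\ell$ holes. Attaching 2--handles with the page framing along the $\ell$ inner binding components gives a cobordism $C$ from $Y$ to $S^3$, which we call the \emph{cap}. Read from $S^3$, it also consists of $\ell$ two-handles, and these give a basis $x_1,\dots,x_\ell$ of $H_2(C)$. Write $\psi=\prod_\nu\tau_{\beta_\nu}^{\epsilon_\nu}$ with $\epsilon_\nu=\pm1$, and let $I_j$ be the set of those $\nu$ for which $\beta_\nu$ encloses the $j$th hole. We claim that $C$ has an almost complex structure, inducing up to homotopy $\xi$ on $Y$ and the standard plane field on $S^3$, such that
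\begin{equation}\label{cap}
\langle x_i,x_j\rangle=\sum_{\nu\in I_i\cap I_j}\epsilon_\nu \qquad\text{and}\qquad w(x_j)=|x_j|^2 .
\end{equation}
(These sums are the joint multiplicities of \cite{PV}. Related computations for positive factorizations appear in \cite{GGP,F}.)

Indeed, let $W$ be the achiral Lefschetz fibration over the disk defined by the factorization. Then $W\cup C$ is the achiral Lefschetz fibration with the same vanishing cycles in which the holes of the fibre have been filled. Away from the negative critical points, which lie in $W$, it has an almost complex structure with complex fibres. This structure induces the plane fields of the open books on $\partial W$ and $\partial(W\cup C)$, and its first Chern class is given by the rotation numbers of the vanishing cycles; see \cite{EF} and \cite[Section 3]{EO}. Now $W\cup C$ is a 4--ball with 2--handles attached along an unlink with framings $-\epsilon_\nu$. Let $E_\nu$ be the corresponding classes, oriented by the disks which the $\beta_\nu$ bound in the fibre. They are orthogonal, with $|E_\nu|^2=\epsilon_\nu$ and $c_1(E_\nu)=1$. The class $x_j$ is the section through the $j$th hole, closed up in $S^3$. Its intersection number with $E_\nu$ is $1$ if $\nu\in I_j$ and $0$ otherwise. With $f_\nu=-\epsilon_\nu E_\nu$ we get
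\begin{equation}\label{diag}
x_j=\sum_{\nu\in I_j}f_\nu, \qquad w(f_\nu)=|f_\nu|^2=\epsilon_\nu ,
\end{equation}
and \eqref{cap} follows.

Suppose in addition that $V$ is a Stein cobordism from $(Y',\xi')$ to $(Y,\xi)$, where $Y'$ is a rational homology sphere and the contact invariant $c^+(\xi')\in HF^+(-Y')$ is nonzero. Put $Z=V\cup C$. Read from $S^3$, it has only 2-- and 3--handles, so it is simply connected. Hence $\Lambda=H_2(Z)$ is a nondegenerate lattice of rank $R=\chi(Z)$, which presents $H_1(Y')$ and its linking form. Glue the almost complex structures of $V$ and $C$, and view $w$ as a characteristic vector in the dual lattice $\Lambda^*\subset\Lambda\otimes\Q$. Then
\begin{equation}\label{def}
\Lambda \text{ is positive definite} \qquad\text{and}\qquad |w|^2=R+4d_3(\xi') .
\end{equation}
For the first assertion we use \cite[Theorem 1.2]{B2}: in a suitable $\mathrm{Spin}^c$ structure, the cobordism which caps off one binding component, read backwards, sends $c^+$ of the capped open book to $c^+$ of the original one. Stein cobordisms, read backwards, also preserve $c^+$ \cite{OS3,Gh}. By the composition law, some map $F^+_{Z,\mathfrak s}\colon HF^+(S^3)\to HF^+(-Y')$ is nonzero. Since $HF^\infty(S^3)\to HF^+(S^3)$ is onto, $F^\infty_{Z,\mathfrak s}\neq0$, and this forces $b_2^+(Z)=0$ by \cite[Lemma 8.2]{OS4}. The second assertion is then the formula $-4d_3(\xi')=c_1^2-3\sigma(Z)-2\chi(Z)$.

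Our main choice of $(Y',\xi')$ will be $(Y_\zz,\xi_\zz)$, where $\zz$ has length $k\geq3$. For $k\geq4$, Etg\"u and Lekili \cite{EL} identify $Y_\zz$ with the Seifert manifold $M(-1;\frac12,\frac12,\frac1{k-2})$. For $k=3$, the lantern relation turns $\psi_\zz$ into the usual product of four positive twists describing Legendrian surgery on the unknot with $tb=-3$ and rotation number $0$, so $Y_\zz=L(4,1)$. In either case $-Y_\zz$ is the boundary of the negative definite $D_k$ plumbing, where $D_3=A_3$. We need three consequences.

First, $Y_\zz$ is an L-space, and the contact class of $\xi_\zz$ in $\widehat{HF}$ is nonzero \cite{HKM,B1}, so $c^+(\xi_\zz)\neq0$. Second, the correction terms of $-Y_\zz$ are maxima of $(K^2+k)/4$ over characteristic classes $K$ of the plumbing \cite[Corollary 1.5]{OS2}, so
\begin{equation}\label{corr} 4d(-Y_\zz,\mathfrak t)\leq k \quad\text{for every } \mathfrak t. \end{equation}
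Third, $-Y_\zz=SU(2)/\Gamma$, where $\Gamma\subset Pin(2)$ is binary dihedral of order $4(k-2)$. This is a circle bundle over $SU(2)/Pin(2)=\mathbb{RP}^2$. The associated disk bundle is a rational homology ball bounded by $Y_\zz$.

We can now prove the first sentence of the theorem. The monodromies of type (I) with $q\leq0$, and those of types (II) and (III) with $q<0$, support overtwisted contact structures \cite{HKM,B1}, and these are planar \cite{E}. For $q=0$, type (III) destabilizes to an annulus. Type (II) with $q=0$ is a plumbing of two open books with annular pages, so it supports a connected sum of two planar contact structures, which is planar. Type (I) with $q=1$ is covered by \eqref{planar}. It remains to show that the other cases are not planar.

Consider type (I) with $q\geq2$. (For $\nn\neq\zz$ this case is due to Baldwin \cite{B2}.) Put $k'=\max(k,3)$. By inserting positive twists we can pass from $h\tau_b^{-k'}$ to $h^2\tau_b^{-k'}$, and from there to the given monodromy. This gives a Stein cobordism $V$ made of 2--handles, which starts at $Y_\zz$ (with $\zz$ of length $k'$) and passes through the manifold $Y''$ of $(T,h^2\tau_b^{-k'})$. Since $h^2$ acts trivially on $H_1(T)$, we have $b_1(Y'')=1$. If the given contact structure were planar, $Z$ would be built from $S^3$ by 2--handles alone. The second homology of the part of $Z$ between $Y''$ and $S^3$ would then be a sublattice of $\Lambda$, and so definite by \eqref{def}. But this lattice presents the infinite group $H_1(Y'')$, a contradiction.

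In types (II) and (III) with $q\geq1$, the monodromy is $h$ times a product of positive twists. Starting from $(T,\tau_a\tau_b)$ we obtain a Stein cobordism from the standard $S^3$. It contains, up to a ball, the Lefschetz fibration of the word $(\tau_a\tau_b)^3$. This is the $D_4$ Milnor fibre, on which $c_1=0$. Such fillings are excluded in \cite{GGP}, and the argument in our terms is short. If the contact structure were planar, then \eqref{def} and Donaldson's theorem \cite{D} would give $\Lambda=\Z^R$ and $w=(\pm1,\dots,\pm1)$, with a $D_4$ sublattice orthogonal to $w$. Write its central root as $e_1-e_2$ in an orthonormal basis. Each of the three outer roots involves exactly one of $e_1,e_2$, so two of them involve the same one, say $e_2$. These two roots are orthogonal, so their sum or difference is $\pm2e_2$. This vector is not orthogonal to $w$, a contradiction.

Next, fix $\nn$ with $k\geq3$ and put $N=\sum n_j$. Let $V$ be the Stein cobordism from $Y_\zz$ to $Y_\nn$ given by the $N$ additional positive twists in \eqref{planar}, with the almost complex structure of the Lefschetz fibration. We use the caps of our own open books to obtain two properties of $V$. For $r\geq1$, let $D_r\subset\Z^r$ denote the lattice of vectors with even coordinate sum.

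Regard $y=0$ as the outer boundary of $P$ and $y=k$ as its $k$th hole. Then $a_j$ encloses the holes $j,\dots,k$, and $\gamma$ encloses the holes $1,\dots,k-1$. By \eqref{cap}, the lattice of the cap $C_\zz$ of $(P,\psi_\zz)$ is $D_k$, with basis
\[ x_i^0=e_k-e_i \quad (i<k), \qquad x_k^0=2e_k , \]
and $w=2e_k$. Applying \eqref{def} to the trivial cobordism gives $4d_3(\xi_\zz)=4-k$, in agreement with \cite{EL}.

Let $C_\nn$ be the cap of $(P,\psi_\nn)$. Attaching the handles along the binding first, we see that $V\cup C_\nn$ is $C_\zz$ blown up $N$ times. Its lattice is therefore $D_k\oplus\Z^N$. By \eqref{diag}, the basis of $H_2(C_\nn)$ consists of the vectors $x_i=(x_i^0,z_i)$, where $z_i\in\{0,1\}^N$ records which of the $N$ curves enclose the $i$th hole. These vectors are linearly independent, so $Y_\nn$ is a rational homology sphere. All $N$ curves enclose the $k$th hole, so $w=(2e_k,1,\dots,1)=x_k$. Since $x_k$ is orthogonal to $H_2(V)$, we obtain the first property:
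\begin{equation}\label{c1} c_1(V) \text{ vanishes on } H_2(V). \end{equation}

Now let $C'$ be any simply connected cobordism from $Y_\nn$ to $S^3$, and put $L=H_2(C')$ and $\Lambda=H_2(V\cup C')$. Then $\Lambda\otimes\Q$ is the orthogonal sum of $H_2(V;\Q)$ and $L\otimes\Q$. The exact sequence of the pair $(V\cup C',C')$ reads
\[ 0\to H^2(V,Y_\nn)\to\Lambda^*\to L^* . \]
Thus the lattice of vectors of $\Lambda^*$ orthogonal to $L$, with its rational form, depends on $V$ alone. The second property is that
\begin{equation}\label{short} |v|^2>1 \text{ for every nonzero } v\in\Lambda^* \text{ orthogonal to } L. \end{equation}
It suffices to check this for $C'=C_\nn$, where $v=(u,z)\in D_k^*\oplus\Z^N$. As the $x_i^0$ span $\Q^k$, we must have $z\neq0$. So $|v|^2\leq1$ would force $u=0$ and $|z|^2=1$, and then $\langle v,x_k\rangle=\pm1$. This proves \eqref{short}.

We are ready to bound the binding number. With the last part of the theorem in mind, let $\xi_{\nn,p}$ be the connected sum of $\xi_\nn$ with $p\geq0$ copies of the standard $S^1\times S^2$. Take an arbitrary planar open book supporting $\xi_{\nn,p}$, with $\ell+1$ binding components and cap $C$. We will show that $\ell\geq k+p$.

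Let $C'$ be the cobordism from $Y_\nn$ to $S^3$ which consists of $p$ Stein 1--handles followed by $C$. Read from $S^3$, it is $C$ with $p$ three-handles added. So it is simply connected, and $L=H_2(C')$ has rank $\chi(C')=\ell-p$ and is generated by the images of $x_1,\dots,x_\ell$, which we denote by the same letters. Statement \eqref{def} applies to $Z=V\cup C'$. Consider the characteristic vectors
\[ w_0=w, \qquad w_j=w-2x_j \quad (1\leq j\leq\ell) \]
in $\Lambda^*$. By \eqref{c1}, $w$ lies in $L\otimes\Q$. Hence the span of $w_0,\dots,w_\ell$ is exactly $L\otimes\Q$, and we have to show that this span has dimension at least $k$. By \eqref{cap} and \eqref{def}, all these vectors have the same norm:
\begin{equation}\label{norm} |w_j|^2=|w|^2=R+4-k . \end{equation}

Close up $Z$ with a 4--ball and the rational homology ball bounded by $Y_\zz$. The result is a closed smooth negative definite 4--manifold, so Donaldson's theorem \cite{D} embeds $\Lambda$ in $\Z^R$. Since $\det\Lambda=|H_1(Y_\zz)|=4$, the index is two. So $\Lambda$ is the kernel of a nonzero homomorphism $\Z^R\to\Z/2$, and after reordering the coordinates,
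\[ \Lambda=D_r\oplus\Z^{R-r} \qquad\text{for some } 1\leq r\leq R . \]
The characteristic vectors in $\Lambda^*$ are the pairs $(u,z)\in\Z^r\oplus\Z^{R-r}$ in which the entries of $z$ are odd and the entries of $u$ all have the same parity. The negative definite manifold $Z\cup B^4$ has boundary $-Y_\zz$, so every $\mathrm{Spin}^c$ structure $\mathfrak s$ on it satisfies $c_1(\mathfrak s)^2+R\leq4d(-Y_\zz,\mathfrak s|_{Y_\zz})$ by \cite[Theorem 9.6]{OS1}. Taking $u=0$ and $z=(1,\dots,1)$ and using \eqref{corr}, we get $r\leq k$.

Let $u_j\in\Z^r$ consist of the first $r$ entries of $w_j$. The other $R-r$ entries are odd, so \eqref{norm} gives
\begin{equation}\label{four} |u_j|^2\leq4-(k-r)\leq4 . \end{equation}
We also know that $u_j-u_0\in2D_r$. By \eqref{short}, no unit vector of $D_r^*$ is orthogonal to all the $u_j$.

Suppose that the entries of $u_0$ are even. Then so are those of every $u_j$, and by \eqref{four} each $u_j$ is $0$ or $\pm2e_i$ for some $i\leq r$. Each $e_i$ is a unit vector of $D_r^*$, so every $i\leq r$ occurs. Hence $r=k$ by \eqref{four}, and the $u_j$ span $\Q^k$.

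Suppose that the entries of $u_0$ are odd. Then $|u_0|^2\geq r$, so \eqref{four} gives $k\leq4$. All $R$ entries of $w$ are odd, so $|w|^2\equiv R \pmod 8$, and \eqref{norm} gives $k=4$. Now $\Lambda$ and $H_2(C_\zz)=D_4$ present the same linking form. Every vector of $D_4^*$ has integral norm, so the same holds for $\Lambda^*$. The vector $(\frac12,\dots,\frac12)\in D_r^*$ has norm $r/4$, and therefore $r=4$. Each $u_j$ now lies in $\{\pm1\}^4$ and differs from $u_0$ in an even number of places. The eight vectors of this kind are $\pm2g_1,\dots,\pm2g_4$, for some orthonormal vectors $g_1,\dots,g_4\in D_4^*$. As before every $g_i$ must occur, so the $u_j$ again span $\Q^k$.

In both cases $L\otimes\Q$ projects onto $\Q^k$, so $\ell-p\geq k$. On the other hand, the boundary connected sum of $(P,\psi_\nn)$ with $p$ annuli with trivial monodromy is a planar open book for $\xi_{\nn,p}$ with $k+p+1$ binding components. Therefore
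\begin{equation}\label{bn} \bn(\xi_{\nn,p})=k+p+1 \qquad (k\geq3). \end{equation}
Together with the cases $k\leq2$ treated earlier, this gives $\bn(\xi_\nn)=k+1$ for all $\nn$. For $k\geq2$ it excludes disk and annulus pages, so the page $T$ realizes $\sn(\xi_\nn)=1$.

To finish, given $s\geq1$ and $t\geq0$, put $k=t+2$ and $p=s-1$, and choose
\[ \nn=(k,0,\dots,0) \text{ for $k$ even}, \qquad \nn=(k,1,1,0,\dots,0) \text{ for $k$ odd}. \]
By \eqref{hb} and the braid relation, $h\tau_a^k\tau_b^{-k}$ is conjugate to
\[ \tau_a^2\,(\tau_b\tau_a^{k+2}\tau_b^{-1})\,\tau_b^{2-k}=\tau_a\tau_b^{k+2}\tau_a\tau_b^{2-k}=\tau_a\,\tau_b^4\,(\tau_b^{k-2}\tau_a\tau_b^{2-k}), \]
a product of six right-handed twists. Inserting further positive twists preserves this positivity, so $\xi_\nn$ and $\xi_{\nn,p}$ are Stein fillable.

On $H_1(T;\Z/2)$ the twists $\tau_a$ and $\tau_b$ act as involutions whose product has order three. Hence $\phi_\nn$ acts trivially, and the manifold carrying $\xi_{\nn,p}$ has first homology of dimension $p+2$ over $\Z/2$. The first homology of any page surjects onto this group, so $\sn(\xi_{\nn,p})\geq p+1$. The boundary connected sum of $(T,\phi_\nn)$ with $p$ annuli attains this bound, so $\sn(\xi_{\nn,p})=s$. Finally, $\bn(\xi_{\nn,p})=k+p+1=s+t+2$. For $k\geq3$ this is \eqref{bn}. For $k=2$ the upper bound comes from the same planar open book, and the lower bound is \eqref{gap}. Thus $\xi=\xi_{\nn,p}$ has the required invariants. \qed

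\end{document}
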